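# Exact spectral dimension, Weyl law and heat expansion for ergodic actions of compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fathizadeh and Gabriel attached conformally perturbed Hodge–de Rham spectral triples to an ergodic action of an $n$-dimensional compact Lie group, and proved that they are $n^+$-summable. We replace this upper bound by an exact Weyl law, valid for every ergodic action and every bounded measurable metric. The spectral dimension is always an integer, the codimension of a noncommutative isotropy algebra. For smooth metrics we obtain a complete heat expansion with local coefficients, and hence a local formula for the index. No classification of ergodic actions is used.

## 1. Introduction

### Setting

Let $G$ be a compact Lie group of dimension $n\ge1$, not necessarily connected, with an ergodic action $\alpha$ on a unital $C^*$-algebra $A$. By [HLS], the invariant state $\tau$ is a faithful trace, and the isotypic components satisfy $\dim A_\pi\le(\dim\pi)^2$.

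Write $\mathcal O(A)=\bigoplus_\pi A_\pi\subset A^\infty\subset A\subset M$, where $A^\infty$ is the smooth subalgebra and $M$ is the weak closure on $H_0=L^2(A,\tau)$. Let $L_a,R_a$ be left and right multiplication, $U_g$ the unitaries of the action, and $\partial_X$ their generators.

Fix an Ad-invariant inner product on $\mathfrak g\cong\mathfrak g^*$ and an orthonormal basis. The Casimir operator $\Delta=-\sum\partial_j^2$ is a scalar $\lambda_\pi$ on $A_\pi$. Haar measures have mass one, and $\operatorname{vol}$ denotes Riemannian volume.

Put $\Lambda=\bigwedge^\bullet\mathfrak g^*_{\mathbb C}$ and $H=H_0\otimes\Lambda$. Let $d$ be the closure of the Chevalley–Eilenberg differential on $\mathcal O(A)\otimes\Lambda$. The algebra $B=A^{\rm op}\otimes\operatorname{End}\Lambda$ acts on $H$ by right multiplications and matrices. Define $B^\infty$ and $\overline B$ likewise from $A^\infty$ and $M$. Traces are extended to these algebras by the unnormalised matrix trace.

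A **metric** is a positive, invertible, degree-preserving element $\rho\in\overline B$. It is **smooth** if $\rho\in B^\infty$. Set
$$d_\rho=\rho\,d\,\rho^{-1},\qquad D_\rho=d_\rho+d_\rho^*.$$
This is unitarily equivalent to the Hodge–de Rham operator of the inner product $\langle\rho\omega,\rho\omega'\rangle$. The conformal metrics of [FG] are
$$\rho=R_{\exp((n/2-j)uh)}\quad\text{on $j$-forms},\qquad h=h^*.\tag{1.1}$$
A non-invariant inner product on $\mathfrak g^*$ only multiplies $\rho$ by a constant matrix.

### Previously known results

The main theorem of Fathizadeh and Gabriel [FG, Theorem 4.1] treats (1.1) with $h$ of class $C^1$ and $u\in[0,1]$. It says that $D_\rho$ defines an even $n^+$-summable spectral triple on $A$ and a twisted one on $A^{\rm op}$. They also identify the index with the Euler characteristic of the complex. They leave a local formula for the index open, and explain how to get one for noncommutative tori.

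Their summability bound comes from the comparison with $L^2(G)$ due to Gabriel and Grensing [GG]. To my knowledge, it is still the best result valid for all ergodic actions. It gives no lower bound, and it is far from sharp already for $SO(m)$ acting on a sphere.

Exact asymptotics are known when the algebra is explicit:

- For manifolds they are classical [Gi]. See [BNR] for scalar Laplacians of measurable metrics.
- For noncommutative tori see [CT, CM, FK]. Lee and Ponge [LP] develop a general calculus there, and announce heat expansions and a Gauss–Bonnet theorem for arbitrary metrics on tori.

The abstract results of [MSZ, P] assume a Weyl law or a Tauberian condition. The operator-valued Weyl laws of [MXZ] concern a semifinite trace over $\mathbb R^d$. Ergodic actions are classified for abelian groups and for $SU(2)$ [W], but I know of no classification in general.

### New results

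The centre of $A$ is $C(G/K)$ for a closed subgroup $K$. Let $N$ be the fibre of $A$ at $eK$. An algebra fibred equivariantly over $G/K$ is induced from its fibre [E]:
$$A=\{a\in C(G,N):a(xk)=\alpha_k^{-1}(a(x))\},\qquad(\alpha_ga)(x)=a(g^{-1}x).$$
The centre consists of the scalar functions.

The action of $K$ on $N$ is ergodic, because a fixed element gives a constant function. The centre of $N$ is trivial, because a central element is the value at $e$ of a function in $A$ with central values. If $\tau_N$ is the invariant trace of $N$, then $\tau(a)=\int_G\tau_N(a(x))\,dx$. Elements of $\overline B$ are likewise measurable functions on $G$.

Define
$$\mathfrak i=\{X\in\mathfrak k:\ \partial_X=[h,\cdot\,]\text{ on }\mathcal O(N)\text{ for some }h\in N\},\qquad \boxed{q=n-\dim\mathfrak i.}$$
Put $\mathfrak i_x=\operatorname{Ad}_x\mathfrak i$. With $\operatorname{ext}(\xi)$ denoting exterior multiplication, let $\sigma_\rho(x,\xi)$ be the sum of $\rho(x)\operatorname{ext}(\xi)\rho(x)^{-1}$ and its adjoint.

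Below, $v>0$ is a constant depending only on the action and the inner product on $\mathfrak g$. It is defined in (4.4).

**Theorem A.** *Let $\rho$ be any metric.*

1. *$D_\rho$ is selfadjoint, and $(A,H,D_\rho)$ is an even spectral triple.*
2. *We have $q=0$ exactly when $\dim A<\infty$. If $q\ge1$, the number $\mathcal N_\rho(\lambda)$ of eigenvalues of $D_\rho$ in $[-\lambda,\lambda]$ satisfies*
$$\lim_{\lambda\to\infty}\frac{\mathcal N_\rho(\lambda)}{\lambda^{q}}=\int_G\mu_\rho(x)\,dx\in(0,\infty),$$
*where*
$$\mu_\rho(x)=\frac{v}{q(2\pi)^q}\int_{\xi\in\mathfrak i_x^\perp,\ |\xi|=1}\tau_N\big(|\sigma_\rho(x,\xi)|^{-q}\big)\,d\xi .$$
*In particular, the triple is $p^+$-summable if and only if $p\ge q$.*
3. *For (1.1), with any selfadjoint $h\in M$ and any real $u$, the limit is*
$$2^n(2\pi)^{-q}\omega_q\,v\,\tau(e^{quh}),$$
*where $\omega_q$ is the volume of the unit ball in $\mathbb R^q$.*

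For $h$ of class $C^1$, $D_\rho$ extends the essentially selfadjoint operator of [FG], so it is the closure of that operator. Theorem A therefore gives the exact asymptotics of both their ordinary and their twisted triples. For $A=C(G/K)$ one gets $q=\dim G/K$ and $v=\operatorname{vol}(G/K)$.

**Theorem B.** *Let $P=\sum_{|\beta|\le2}b_\beta\partial^\beta$ with $b_\beta\in B^\infty$. Assume that*
$$p_2(\xi):=-\sum_{|\beta|=2}b_\beta\xi^\beta\ge c|\xi|^2\qquad(c>0),$$
*and that $P$ on $A^\infty\otimes\Lambda$ has a nonnegative selfadjoint extension, again denoted $P$. Then $e^{-tP}$ is trace class, and there are $a_r\in B^\infty$ such that*
$$\operatorname{Tr}(be^{-tP})\sim\sum_{r\ge0}\tau(ba_r)\,t^{r-q/2}\qquad(t\downarrow0,\ b\in B).$$
*The $a_r$ are local: formulas (4.2) and (4.5) compute them from finitely many derivatives of the $b_\beta$. The first is*
$$a_0(x)=\frac v{(2\pi)^q}\int_{\mathfrak i_x^\perp}e^{-p_2(\xi)}(x)\,d\xi.\tag{1.2}$$

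**Corollary C.** *Let $\rho$ be smooth. Then Theorem B applies to $D_\rho^2$. Let $\gamma$ be the grading, and put $\mathcal E_r=(\mathrm{id}\otimes\operatorname{tr})(\gamma a_r)\in A^\infty$.*

1. *(Local Chern–Gauss–Bonnet formula.) For even $q$, the Euler characteristic of the complex is*
$$\chi=\operatorname{ind}D_\rho^+=\tau(\mathcal E_{q/2}).$$
*For every $q$ one has $\chi=0$, and $\tau(\mathcal E_r)=0$ for all $r$.*
2. *(Integration formula.) For $q\ge1$ and $a\in A$,*
$$\lim_{t\downarrow0}t^{q/2}\operatorname{Tr}(L_ae^{-tD_\rho^2})=\Gamma(1+\tfrac q2)\int_G\tau_N(a(x))\,\mu_\rho(x)\,dx.$$

The main new ingredient is Theorem 3.1. It shows that the character of $L^2(N)$ is a positive measure. Near the identity, this measure is concentrated to infinite order on the subgroup with Lie algebra $\mathfrak i$, and its density there is explicit.

## 2. Inner derivations of the fibre

**Lemma 2.1.** *For any ergodic action, $\mathcal O=Z(\mathcal O)\oplus[\mathcal O,\mathcal O]$, where the second summand is the linear span of the commutators.*

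*Proof.* The invariant subspace $[\mathcal O,\mathcal O]$ is the sum of its intersections with the isotypic components. These are finite-dimensional and mutually orthogonal. So $\mathcal O$ is the direct sum of $[\mathcal O,\mathcal O]$ and its orthogonal complement in $\mathcal O$. Since $\tau(c^*[a,b])=\tau([c^*,a]b)$, that complement is the centre. ∎

Until the end of Section 3 we work with $K$ acting on $N$, and $\mathcal O,\tau,U$ refer to this action. By Lemma 2.1, every linear functional on $\mathcal O$ that kills commutators is a multiple of $\tau$.

The next lemma uses Connes' pairing of derivations with Hochschild 1-cycles [C].

**Lemma 2.2.** *An element $X\in\mathfrak k$ belongs to $\mathfrak i$ if and only if, for finite families in $\mathcal O$,*
$$\sum_i[a_i,b_i]=0\quad\Longrightarrow\quad\sum_i\tau(\partial_X(a_i)b_i)=0.\tag{2.1}$$
*In that case $\partial_X=[h_X,\cdot\,]$ for a unique $h_X\in\mathcal O$ with $\tau(h_X)=0$.*

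*Proof.* The identity $\tau([h,a]b)=\tau(h[a,b])$ shows that (2.1) is necessary.

The $X$ satisfying (2.1) form an $\operatorname{Ad}K$-invariant subspace. For such $X$, the formulas
$$\psi_X(1)=0,\qquad\psi_X\Big(\sum[a_i,b_i]\Big)=\sum\tau(\partial_X(a_i)b_i)$$
define a linear functional on $\mathcal O$. The map $X\mapsto\psi_X$ is linear and equivariant, and its domain is finite-dimensional. Hence $\psi_X$ vanishes on all but finitely many isotypic components. So $\psi_X=\tau(h_X\,\cdot)$ for some $h_X\in\mathcal O$ of trace zero.

Now $\tau([h_X,a]b)=\tau(\partial_X(a)b)$ for all $a,b$, which gives $\partial_X=[h_X,\cdot\,]$. Uniqueness holds because the centre is trivial. ∎

By uniqueness, $h_X$ is skew-adjoint and $\alpha_k(h_X)=h_{\operatorname{Ad}_kX}$. The subspace $\mathfrak i$ is an ideal. Its orthogonal complement $\mathfrak m$ in $\mathfrak k$ is therefore also an ideal, and $[\mathfrak i,\mathfrak m]=0$.

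**Lemma 2.3.** *The unital $*$-algebra $F$ generated by the $h_X$ is finite-dimensional. The connected subgroup $I\subset K$ with Lie algebra $\mathfrak i$ is closed. Each $k\in I$ acts as $\operatorname{Ad}u_k$ for a unitary $u_k\in F$, unique up to a phase.*

*Proof.* The algebra $F\subset\mathcal O$ is $K$-invariant. On it, $\mathfrak m$ acts trivially and $\mathfrak i$ acts by $L^2$-bounded operators. So the Casimir operator of $K$ is bounded on $F$, and $F$ lies in a finite sum of isotypic components.

The pairs $(k,u)\in K\times U(F)$ with $\alpha_k=\operatorname{Ad}u$ form a compact Lie group. The Lie algebra of its image in $K$ is contained in $\mathfrak i$, by differentiation. It contains $\mathfrak i$ because $\alpha_{\exp X}=\operatorname{Ad}e^{h_X}$. Thus $I$ is the identity component of this image. ∎

## 3. A local trace formula

We first record a consequence of the Peter–Weyl theorem, valid for any ergodic action. Write $U(f)=\int f(g)U_g\,dg$. If $f$ is a matrix coefficient of $\pi$, then $U(f)$ has rank at most $(\dim\pi)^2$. Fourier coefficients of smooth functions decay rapidly, also for functions with values in a Banach space.

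Consequently there is an integer $m$ such that every smooth Banach-valued function $\Phi$ on the group has an expansion in scalar matrix coefficients $f_\nu$, converging in $C^\infty$, with
$$\Phi=\sum_\nu f_\nu b_\nu,\qquad\sum_\nu\|b_\nu\|\big(\|f_\nu\|_\infty+\|U(f_\nu)\|_1\big)\le C\|\Phi\|_{C^m}.\tag{3.1}$$

In particular, for $b\in N$,
$$\Theta_b(f)=\operatorname{Tr}_{L^2(N)}\big(R_bU(f)\big)$$
is a distribution on $K$. Put $\theta=\Theta_1$. Let $G_\varepsilon$ be the $\varepsilon$-ball about $e$ in $G$, and let $K_\varepsilon=K\cap G_\varepsilon$.

**Theorem 3.1.** *Each $\Theta_b$ is a complex measure, and the following hold.*

1. *For every $j$ and all small $\varepsilon$, $\ |\Theta_b|(K_\varepsilon\setminus I)\le C_j\,\varepsilon^j\|b\|_2$.*
2. *There is $\kappa>0$, independent of $b$, such that the restriction of $\Theta_b$ to $I$ has density*
$$\kappa\,\tau(u_k)\,\tau(bu_k^*)$$
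*with respect to the Haar measure of $I$.*

### Step 1: positivity

We claim that
$$|\Theta_b(f)|^2\le\|b\|_2^2\;\theta(|f|^2)\qquad(f\in C^\infty(K)).\tag{3.2}$$
The computation is in the spirit of positivity arguments for Ocneanu's tube algebra.

By density, take $f(k)=\operatorname{tr}(\phi\,\pi(k))$, where $\pi$ is a unitary representation on a finite-dimensional space $V$ and $\phi\in\operatorname{End}V$. Let $(v_l)$ be an orthonormal basis of $(N\otimes V)^K$, viewed as columns over $N$. The projection onto this space is $\int U_k\otimes\pi(k)\,dk$. Hence
$$\Theta_b(f)=\sum_l\langle v_l,(R_b\otimes\phi)v_l\rangle=\tau(zb),\qquad z=\sum_lv_l^*\phi v_l\in N.\tag{3.3}$$

The number $|f(k)|^2$ is the trace of $y\mapsto\phi\pi(k)y\pi(k)^*\phi^*$ on $\operatorname{End}V$. Apply the first equality of (3.3) to the conjugation representation. Its invariant vectors form the finite-dimensional $C^*$-algebra $(N\otimes\operatorname{End}V)^K$, with trace $\tilde\tau=\tau\otimes\operatorname{tr}$.

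Choose matrix units $e^s_{ij}$ for its simple summands, and put $d_s=\tilde\tau(e^s_{11})$. The elements $d_s^{-1/2}e_{ij}^s$ form an orthonormal basis, so
$$\theta(|f|^2)=\sum_s\frac1{d_s}\sum_{i,j}\tilde\tau(e^s_{ji}\phi e^s_{ij}\phi^*)=\sum_s\frac{\tilde\tau(y_sy_s^*)}{d_s},\qquad y_s=\sum_ie^s_{1i}\phi e^s_{i1}.$$
Every term is nonnegative.

Ergodicity gives $v_l^*v_{l'}=\delta_{ll'}1$. Thus the $v_lv_{l'}^*$ are matrix units. They span an ideal, because invariant matrices map invariant columns to invariant columns. If there are any $v_l$, this ideal is one of the simple summands. For it, $d_s=1$ and $y_s=v_1zv_1^*$, so its contribution is $\|z\|_2^2$. Together with (3.3), this proves (3.2).

Apply (3.2) to $\sqrt{g+\eta}$, for smooth $g\ge0$, and let $\eta\downarrow0$. This shows that $\theta$ is a positive distribution, hence a measure. Its mass is $\dim N^K=1$. By (3.2) again,
$$\Theta_b=\hat b\,\theta,\qquad\|\hat b\|_{L^2(\theta)}\le\|b\|_2.\tag{3.4}$$

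### Step 2: twisted traces

The space $\mathcal O$ has countable dimension. So we can choose representatives for which $t_k(b)=\hat b(k)$ is linear in $b\in\mathcal O$ and $t_k(1)=1$.

For $a\in\mathcal O$, write $\alpha_k(a)=\sum_jc_j(k)a_j$, a finite sum. Cyclicity of the operator trace gives
$$\Theta_{ba}(f)=\operatorname{Tr}\big(R_bU(f)R_a\big)=\sum_j\Theta_{a_jb}(c_jf).\tag{3.5}$$
Therefore, for $\theta$-almost every $k$,
$$t_k(ba)=t_k(\alpha_k(a)b)\qquad(a,b\in\mathcal O).\tag{3.6}$$

For a linear functional $s$ and a finite-dimensional subspace $E\subset\mathcal O$, let $|s|_E$ be the norm of $s$ on $(E,\|\cdot\|_2)$. Summing (3.4) over an orthonormal basis of $E$ gives
$$\int|t_k|_E^2\,d\theta(k)\le\dim E.\tag{3.7}$$

### Step 3: the outer directions

**Claim.** *For each finite-dimensional $E\subset\mathcal O$ there are a finite-dimensional $E'\subset\mathcal O$ and a constant $C$ with the following property. Suppose that $Y\in\mathfrak m$, $0<|Y|\le1$, and that a linear functional $s$ on $\mathcal O$ satisfies*
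$$s([a,b])=s\big((a-\alpha_{\exp Y}(a))b\big)\qquad(a,b\in\mathcal O).\tag{3.8}$$
*Then $|s|_E\le C|Y|\,|s|_{E'}$.*

To prove this, write each vector of a basis of $E$ as $c=\tau(c)1+\sum[a_i,b_i]$, using Lemma 2.1. The orbits of the $a_i$ span a finite-dimensional space. So (3.8) gives, for a suitable $E'$,
$$|s(c)-\tau(c)s(1)|\le C|Y|\,\|c\|_2\,|s|_{E'}\qquad(c\in E).\tag{3.9}$$

It remains to bound $s(1)$. By Lemma 2.2, there are finitely many relations $\sum_i[a_i^\nu,b_i^\nu]=0$ whose linear forms
$$\ell_\nu(Y)=\sum_i\tau(\partial_Y(a_i^\nu)b_i^\nu)$$
have no common zero in $\mathfrak m\setminus\{0\}$. Hence $|Y|\le C\max_\nu|\ell_\nu(Y)|$.

Apply (3.8) to these relations and use Taylor's formula. After enlarging $E'$, we get
$$\Big|s\Big(\sum_i\partial_Y(a_i^\nu)b_i^\nu\Big)\Big|\le C|Y|^2|s|_{E'}.$$
The argument of $s$ lies in a fixed finite-dimensional space, has norm $O(|Y|)$, and has trace $\ell_\nu(Y)$. Apply (3.9) to that space and enlarge $E'$ again. This gives
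$$|\ell_\nu(Y)s(1)|\le C|Y|^2|s|_{E'}.$$
Since $Y\ne0$, it follows that $|s(1)|\le C|Y|\,|s|_{E'}$. With (3.9), this proves the Claim.

For small $\varepsilon$, each $k\in K_\varepsilon\setminus I$ has the form $\exp X\exp Y$, with $X\in\mathfrak i$, $Y\in\mathfrak m$ and $0<|Y|<\varepsilon$. Put $u=e^{h_X}\in F$ and $s(b)=t_k(ub)$. If (3.6) holds at $k$, then
$$s(ba)=t_k(\alpha_k(a)ub)=s(\alpha_{\exp Y}(a)b),$$
which is (3.8). Also $s(u^*)=1$.

Iterate the Claim with $E_0=F$ and $E_{j+1}=E_j'$:
$$1\le|s|_{E_0}\le C_j\varepsilon^j|s|_{E_j}\le C_j\varepsilon^j|t_k|_{\operatorname{span}(FE_j)}.$$
The spaces and constants do not depend on $k$. Square, integrate over $K_\varepsilon\setminus I$, and use (3.7). We obtain
$$\theta(K_\varepsilon\setminus I)=O(\varepsilon^{2j})\quad\text{for every }j.\tag{3.10}$$
Assertion 1 follows from (3.4) and the Cauchy–Schwarz inequality.

### Step 4: the inner directions

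For $k\in I$, the operators $U_k=L_{u_k}R_{u_k^*}$ span a finite-dimensional space. So only finitely many irreducible representations of $I$ occur in $L^2(N)$. There is therefore a smooth function $\psi$ on $I$ with $\int_I\psi(k)U_k\,dk=1$.

It follows that $\Theta_b$ is unchanged by right convolution with the measure $\psi(k^{-1})\,dk$ on $I$. This convolution commutes with restriction to $I$. Hence $\Theta_b|_I$ has a continuous density $w_b$.

By (3.5) and continuity, $b\mapsto w_b(k)$ satisfies (3.6) for every $k\in I$. So $b\mapsto w_{u_kb}(k)$ kills commutators, and Lemma 2.1 gives
$$w_b(k)=c(k)\,\tau(bu_k^*)\qquad(b\in\mathcal O)$$
for some scalar $c(k)$. Take $u_e=1$ and set $\kappa=c(e)=w_1(e)\ge0$.

Fix $k\in I$ and $u=u_k$. We have $R_uU_k=L_u$. Conjugating by the antiunitary $a\mapsto a^*$ of $L^2(N)$ gives
$$\Theta_u\big(f(k^{-1}\cdot)\big)=\operatorname{Tr}(L_uU(f))=\overline{\Theta_{u^*}(\bar f)}.$$
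Restrict both measures to $I$ and compare their densities at $e$:
$$c(k)=w_u(k)=\overline{w_{u^*}(e)}=\kappa\,\tau(u).$$
This is the formula in assertion 2 for $b\in\mathcal O$. It extends to $b\in N$ by (3.4).

### Step 5: $\kappa>0$

Choose a smooth $f\ge0$ supported in $K_{\varepsilon/2}$, with $\int f=1$ and $f\le C\varepsilon^{-\dim K}$. Since $U(f)1=1$,
$$1\le\|U(f)\|_{\rm HS}^2=\theta(f^**f)\le C\varepsilon^{-\dim K}\,\theta(K_\varepsilon).$$
If $\kappa=0$, then $\theta(I)=0$, and this inequality contradicts (3.10). Theorem 3.1 is proved. ∎

## 4. The heat expansion

We return to $G$ and $A$. For $\Phi\in C^\infty(G,B)$ put
$$\operatorname{Op}\Phi=\int_G\Phi(g)\,(U_g\otimes1)\,dg.$$
By (3.1), $\|\operatorname{Op}\Phi\|_1\le C\|\Phi\|_{C^m}$. Products in the fibre are now taken in $N^{\rm op}\otimes\operatorname{End}\Lambda$.

**Proposition 4.1.** *If $\Phi$ is supported in $G_\varepsilon$, with $\varepsilon$ small, then for every $j$*
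$$\operatorname{Tr}\operatorname{Op}\Phi=\kappa\int_G\int_I\tau_N(u_k)\,\tau_N\big(\Phi(xkx^{-1})(x)\,u_k^*\big)\,dk\,dx+O\big(\varepsilon^j\|\Phi\|_{C^m}\big).$$

*Proof.* The space $H_0$ is the range of the projection $\eta\mapsto\int_KU_k^N\eta(\,\cdot\,k)\,dk$ on $L^2(G,L^2N)$. For $a\in A$, the operator $R_aU(f)$ composed with this projection has kernel
$$(x,y)\longmapsto R_{a(x)}\int_Kf(xky^{-1})\,U^N_k\,dk.$$
If $f$ is a matrix coefficient, this is a finite sum of separated finite-rank kernels. Integration over the diagonal gives
$$\operatorname{Tr}(R_aU(f))=\int_G\Theta_{a(x)}\big(k\mapsto f(xkx^{-1})\big)\,dx.\tag{4.1}$$
By continuity, (4.1) holds for all smooth $f$.

Choose a smooth cutoff $0\le\zeta\le1$, equal to one on $G_\varepsilon$ and supported in $G_{2\varepsilon}$. By (3.1), $\Phi=\sum(\zeta f_\nu)b_\nu$. Apply (4.1) and Theorem 3.1 to each term. Since $G_{2\varepsilon}$ is conjugation invariant, the total error is at most $C_j\varepsilon^j\sum\|f_\nu\|_\infty\|b_\nu\|$. ∎

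### Proof of Theorem B

**The parametrix.** We use the classical construction [Gi], with coefficients in $B^\infty$.

Let $\delta_X$ be the derivation of $B^\infty$ defined by $X$, and let $\tilde X$ be the right-invariant vector field. For $\Phi\in C^\infty(G,B^\infty)$,
$$\partial_X\operatorname{Op}\Phi=\operatorname{Op}(\delta_X\Phi-\tilde X\Phi).$$
Thus $P\operatorname{Op}\Phi=\operatorname{Op}(\mathcal P\Phi)$ for a second-order differential operator $\mathcal P$. In exponential coordinates, its coefficients are finite sums of smooth scalar functions times continuous operators on $B^\infty$.

Taylor expansion at zero gives $\mathcal P\sim\sum_{l\ge0}\mathcal P_l$, where $\mathcal P_l$ collects the terms $X^\beta(\partial/\partial X)^{\beta'}$ with $|\beta|-|\beta'|=l-2$. After Fourier transformation on $\mathfrak g$, $\mathcal P_0$ becomes left multiplication by $p_2(\xi)$. Define
$$\hat f_0(t,\xi)=e^{-tp_2(\xi)},\qquad\hat f_j(t,\xi)=-\sum_{l=1}^j\int_0^te^{-(t-s)p_2(\xi)}\big(\widehat{\mathcal P}_l\hat f_{j-l}\big)(s,\xi)\,ds.\tag{4.2}$$

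For $0\le t\le1$, every $B^\infty$-seminorm of every $\xi$-derivative of $\hat f_j$ has a bound of the form
$$C(1+|\xi|)^Ce^{-ct|\xi|^2}.$$
For $j=0$, this follows from $\|e^{-tp_2}\|\le e^{-ct|\xi|^2}$ by iterating
$$\delta(e^{-tp_2})=-\int_0^te^{-(t-s)p_2}\,\delta(p_2)\,e^{-sp_2}\,ds,$$
with $\delta=\delta_X$ or $\partial/\partial\xi_i$. The recursion (4.2) preserves such bounds.

Induction also gives $\hat f_j(\lambda^2t,\xi/\lambda)=\lambda^j\hat f_j(t,\xi)$ for real $\lambda\neq0$. The inverse Fourier transforms therefore have the form
$$f_j(t,X)=t^{(j-n)/2}\varphi_j(X/\sqrt t),\qquad\varphi_j(-X)=(-1)^j\varphi_j(X).$$
Here each $\varphi_j$ is a $B^\infty$-valued Schwartz function, and $\int\varphi_0=1$.

Choose a radial cutoff $\zeta$ on $\mathfrak g$ with small support, equal to one near zero. Set
$$\Phi_J(t,\exp X)=\operatorname{vol}(G)\,\zeta(X)\sum_{j\le J}f_j(t,X),\qquad\Psi_J=(\partial_t+\mathcal P)\Phi_J.$$
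Then $\operatorname{Op}\Phi_J(t)\to1$ strongly as $t\downarrow0$.

By (4.2), the terms with $j+l\le J$ cancel in $\Psi_J$. Terms containing derivatives of $\zeta$ are $O(t^\infty)$. What remains is a finite sum of terms $t^{(i-2-n)/2}\psi(X)\varphi(X/\sqrt t)$, with $i>J$, $\psi\in C_c^\infty$ and $\varphi$ Schwartz. Hence
$$\|\Psi_J(t)\|_{C^m}=O(t^{(J-1-n-m)/2}).$$

The operator $\operatorname{Op}\Phi_J(t)$ preserves $A^\infty\otimes\Lambda$. For large $J$, Duhamel's formula therefore gives
$$\|\operatorname{Op}\Phi_J(t)-e^{-tP}\|_1=\Big\|\int_0^te^{-(t-s)P}\operatorname{Op}\Psi_J(s)\,ds\Big\|_1=O(t^{(J+1-n-m)/2}).\tag{4.3}$$
In particular, $e^{-tP}$ is trace class.

**The trace.** Multiplying $\Phi_J(t)$ by $\zeta(t^{-1/4}X)$ changes it by $O(t^\infty)$ in $C^m$. Its $C^m$ norm grows at most polynomially in $1/t$. So Proposition 4.1, with $\varepsilon=t^{1/4}$, computes $\operatorname{Tr}(b\operatorname{Op}\Phi_J(t))$ up to $O(t^\infty)$.

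In exponential coordinates, write the Haar measure of $I$ as $j_I(X)\,dX/\operatorname{vol}(I)$, with $j_I(0)=1$. A point has volume one. Put
$$v=\kappa\,\frac{\operatorname{vol}G}{\operatorname{vol}I},\qquad W(X)=j_I(X)\,\tau_N(e^{h_X})\,e^{-h_X}.\tag{4.4}$$
After rescaling $X$ by $\sqrt t$, the trace is, up to $O(t^\infty)$,
$$v\sum_{j\le J}t^{(j-q)/2}\int_G\int_{\mathfrak i}\tau_N\Big(b(x)\,\varphi_j(\operatorname{Ad}_xX)(x)\,(\zeta W)(\sqrt t\,X)\Big)\,dX\,dx.$$

Expand $W\sim\sum W_l$ in homogeneous Taylor polynomials, with $W_0=1$. The Taylor remainders are controlled because the $\varphi_j$ are Schwartz. Terms with $j+l$ odd vanish by parity. Since $J$ is arbitrary, (4.3) gives the expansion of Theorem B with
$$a_r(x)=v\sum_{j+l=2r}\int_{\mathfrak i}\varphi_j(\operatorname{Ad}_xX)(x)\,W_l(X)\,dX.\tag{4.5}$$

This function is smooth in $x$. It is $K$-equivariant because $W(\operatorname{Ad}_kX)=\alpha_k(W(X))$. Thus $a_r\in B^\infty$. For $r=0$, Fourier inversion along $\mathfrak i_x$ gives (1.2). ∎

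Taking $P=\Delta$ yields
$$\operatorname{Tr}_{H_0}e^{-t\Delta}\sim v\,(4\pi t)^{-q/2}.\tag{4.6}$$
Since $v>0$, we have $q=0$ exactly when $\dim A<\infty$.

## 5. The Hodge–de Rham operator

### Proof of Theorem A(1)

We use the standard approach through Hilbert complexes [BL]. Put $S=(1+\Delta)^{-1/2}$.

The operator $d$ is the orthogonal sum of its restrictions to the finite-dimensional blocks $A_\pi\otimes\Lambda$. It equals $\sum\partial_j\otimes\operatorname{ext}_j$ plus a constant matrix. On each block, the Clifford relations give
$$(d+d^*)^2=\lambda_\pi+O(1+\lambda_\pi^{1/2}).$$
Thus $d$ has closed range and finite-dimensional cohomology. Its partial (Moore–Penrose) inverse is $d^\dagger=TS$, where $T$ is bounded and commutes with $S$.

The closed operator $d_\rho$ has kernel $\rho\ker d$ and closed range $\rho\operatorname{ran}d\subset\rho\ker d$. Let $Z_\rho$ and $Q_\rho$ be the projections onto its kernel and range. Then
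$$d_\rho^\dagger=(1-Z_\rho)\,\rho\,TS\,\rho^{-1}Q_\rho,\tag{5.1}$$
which is compact.

Consider the decomposition
$$H=\operatorname{ran}d_\rho\oplus(\ker d_\rho)^\perp\oplus(\ker d_\rho\ominus\operatorname{ran}d_\rho).$$
On the first two summands, $D_\rho$ is off-diagonal, with entries a closed bijection and its adjoint. On the last summand, which is finite-dimensional, it vanishes. So $D_\rho$ is selfadjoint with compact resolvent. Its nonzero eigenvalues are plus and minus the reciprocals of the nonzero singular values of $d_\rho^\dagger$.

For $a\in A^\infty$, $L_a$ preserves the core $A^\infty\otimes\Lambda$ of $d$, and $[d,L_a]$ is bounded. Since $L_a$ commutes with $\rho$, it preserves $\operatorname{dom}d_\rho$, and $[d_\rho,L_a]=\rho[d,L_a]\rho^{-1}$. Taking adjoints gives the same conclusions for $d_\rho^*$. Finally, $D_\rho$ is odd and $L_a$ is even. ∎

Apply the argument for (5.1) to $\operatorname{ext}(\xi)$, whose kernel equals its range for $\xi\ne0$. This gives
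$$C_\rho^{-1}|\xi|\le|\sigma_\rho(x,\xi)|\le C_\rho|\xi|,\qquad C_\rho=\|\rho\|\,\|\rho^{-1}\|.\tag{5.2}$$

### Smooth metrics

For smooth $\rho$, the operator $D_\rho^2$ has coefficients in $B^\infty$ and principal symbol $\sigma_\rho^2$. By (5.2), Theorem B applies.

If $q\ge1$, polar coordinates in (1.2) give
$$\tau_N(a_0(x))=\Gamma(1+q/2)\,\mu_\rho(x).\tag{5.3}$$
Karamata's theorem says that $\operatorname{Tr}e^{-tD^2}\sim Ct^{-q/2}$ implies $\mathcal N(\lambda)\sim C\lambda^q/\Gamma(1+q/2)$. This proves Theorem A(2) for smooth metrics.

### Proof of Corollary C

As a graded space, $\ker D_\rho\cong\ker d/\operatorname{ran}d$, so $\operatorname{ind}D_\rho^+=\chi$. Each block has Euler characteristic $\dim A_\pi\sum_j(-1)^j\binom nj=0$. Hence $\chi=0$.

The McKean–Singer identity and Theorem B give
$$\operatorname{ind}D_\rho^+=\operatorname{Tr}(\gamma e^{-tD_\rho^2})\sim\sum_r\tau(\mathcal E_r)\,t^{r-q/2}.$$
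Comparing coefficients proves (1).

For (2), write $D=D_\rho$. The functionals $a\mapsto t^{q/2}\operatorname{Tr}(L_ae^{-tD^2})$ are uniformly bounded for $t\le1$. By Lemma 2.1, it suffices to treat central elements and commutators in $\mathcal O(A)$.

For central $a$ we have $L_a=R_a$, so Theorem B and (5.3) apply. For $b\in\mathcal O(A)$,
$$[L_b,e^{-tD^2}]=\int_0^te^{-(t-s)D^2}\big(D[D,L_b]+[D,L_b]D\big)e^{-sD^2}\,ds.$$
Estimate in trace norm the heat factor whose time is at least $t/2$. The integrand then has trace norm at most $Ct^{-q/2}(s^{-1/2}+(t-s)^{-1/2})$. Therefore
$$\operatorname{Tr}(L_{[a,b]}e^{-tD^2})=O(t^{(1-q)/2}).$$
So both sides of (2) vanish on commutators. ∎

## 6. Measurable metrics

Assume $q\ge1$. We use the perturbation method of Birman and Solomyak [BS].

For a compact operator $V$, let $n(s,V)$ count its singular values greater than $s$, and put
$$\nu(V)=\limsup_{s\downarrow0}s^qn(s,V).$$
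Ky Fan's inequality states that $n(s+s',V+V')\le n(s,V)+n(s',V')$. It has two consequences:

- We have $\nu(V+V')\le2^q(\nu(V)+\nu(V'))$. The operators with $\nu=0$ form a two-sided $*$-ideal $\mathcal I$.
- If $\nu(V-V_i)\to0$ and $\lim_{s\downarrow0}s^qn(s,V_i)=c_i\to c$, then $\lim_{s\downarrow0}s^qn(s,V)=c$.

Every $b\in\overline B$ is the $L^2$-limit of a norm-bounded sequence $b_i\in B^\infty$. To see this, average $b$ over $G$ against an approximate identity of nonnegative trigonometric polynomials. For a metric, this produces smooth metrics with the same upper and lower bounds.

**Lemma 6.1.** *If $b_i\in\overline B$ is norm-bounded and $\|b_i\|_2\to0$, then $\nu(b_iS)\to0$.*

*Proof.* Let $E_\lambda$ be the spectral projection of $S^{-1}$ for $[0,\lambda]$. By (4.6), its rank is at most $C\lambda^q$.

For an orthonormal basis $(e_j)$ of a finite-dimensional invariant subspace of $H_0$, the sum $\sum e_j^*e_j$ is invariant, hence scalar. Therefore
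$$\|bE_\lambda\|_{\rm HS}^2\le C\lambda^q\|b\|_2^2.$$

Let $\|b\|\le L$ and $0<\eta<L$. Split
$$bS=bSE_{\eta/s}+bS(E_{L/s}-E_{\eta/s})+bS(1-E_{L/s}).$$
The first term has rank at most $C(\eta/s)^q$. The second has squared Hilbert–Schmidt norm at most $C(s/\eta)^2(L/s)^q\|b\|_2^2$. The third has norm at most $s$. Hence
$$s^qn(2s,bS)\le C\big(\eta^q+L^q\eta^{-2}\|b\|_2^2\big).$$
Apply this to $b_i$, let $i\to\infty$, and then let $\eta\downarrow0$. ∎

**Lemma 6.2.** *For every $b\in\overline B$, $[b,S]\in\mathcal I$.*

*Proof.* By Lemma 6.1 and its adjoint, it suffices to treat smooth $b$. Then $S[\Delta,b]$ is bounded. With $S_r=(1+\Delta+r^2)^{-1}$ we have $S=\frac2\pi\int_0^\infty S_r\,dr$, so
$$[b,S]S^{-3/2}=\frac2\pi\int_0^\infty(S_rS^{-1})\,(S[\Delta,b])\,(S_rS^{-3/2})\,dr.$$
The integrand has norm $O((1+r^2)^{-3/4})$, so this operator is bounded. Finally, $S^{3/2}\in\mathcal I$ by (4.6). ∎

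### Proof of Theorem A(2) and (3)

Choose smooth metrics $\rho_i\to\rho$ as above. The bounded operators that commute with $S$ modulo $\mathcal I$ form an inverse-closed algebra $\mathcal C$. It contains $\overline B$, the operator $T$, and the projections onto $\ker d$ and $\operatorname{ran}d$.

If $\Pi$ is either of these projections, the projection onto $\rho\Pi H$ is
$$\rho\Pi\,(\Pi\rho^2\Pi+1-\Pi)^{-1}\,\Pi\rho.$$
Substitute this in (5.1), and expand $d_\rho^\dagger-d_{\rho_i}^\dagger$ by telescoping and the resolvent identity. The result is a sum of a fixed number of products. Each has one factor $S$, one factor $\rho-\rho_i$, and other factors in $\mathcal C$ with norms bounded independently of $i$.

Modulo $\mathcal I$, we can move $S$ immediately to the right of $\rho-\rho_i$. Lemma 6.1 then gives
$$\nu(d_\rho^\dagger-d_{\rho_i}^\dagger)\le C\,\nu\big((\rho-\rho_i)S\big)\longrightarrow0.$$

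By (5.2), for $|\xi|=1$ the spectra of $\sigma_\rho^2$ and $\sigma_{\rho_i}^2$ lie in a fixed compact subinterval of $(0,\infty)$. Approximate $y^{-q/2}$ uniformly by polynomials on that interval. For every $\eta>0$ this gives
$$|\mu_\rho(x)-\mu_{\rho_i}(x)|\le\eta+C_\eta\|\rho(x)-\rho_i(x)\|_2.$$
Hence $\int\mu_{\rho_i}\to\int\mu_\rho$.

The second consequence of Ky Fan's inequality now transfers the Weyl law from the $\rho_i$ to $\rho$. The limit is positive and finite by (5.2). This proves (2).

For the metrics (1.1), $\sigma_\rho(x,\xi)^2=|\xi|^2e^{-2uh(x)}\otimes1_\Lambda$. Substituting this in (2) gives (3). ∎

## 7. A consequence for multiplicities

**Corollary D.** *For every ergodic action of a compact Lie group,*
$$\sum_{\lambda_\pi\le\lambda^2}\dim A_\pi\sim(2\pi)^{-q}\omega_q\,v\,\lambda^q.$$
*If $\mathfrak g$ is simple and $A$ is infinite-dimensional with trivial centre, then $q=n$ and*
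$$\frac{\sum_{\lambda_\pi\le\lambda^2}\dim A_\pi}{\sum_{\lambda_\pi\le\lambda^2}(\dim\pi)^2}\longrightarrow\kappa>0.$$

*Proof.* The first statement follows from (4.6) and Karamata's theorem. In the second, $K=G$ and $\mathfrak i$ is an ideal of $\mathfrak g$. It is proper because $q\neq0$, so it is zero. Then $v=\kappa\operatorname{vol}G$. Compare with $A=C(G)$, for which $v=\operatorname{vol}G$. ∎

Jones asked whether a simple compact Lie group can act ergodically on the hyperfinite $\mathrm{II}_1$ factor. Corollary D does not decide this. It shows that any such action would contain a positive proportion of the regular representation.

We also do not identify the density $\mathcal E_{q/2}$ with a Pfaffian. Corollary C gives the heat-coefficient form of the local index formula, which [FG] describes for noncommutative tori, for every ergodic action.
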